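\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[centering, top=3cm, bottom=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=blue}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
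\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

\title[Equilibrium states without the CLT, via Riesz products]{A short construction of exponentially mixing unique equilibrium states without the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro proved that every continuous potential on a compact manifold of dimension at least three has, for a suitable $\mathcal C^\infty$ diffeomorphism, a unique equilibrium state which is exponentially mixing of a prescribed order $R$, is not exponentially mixing of order $R+1$, and violates the central limit theorem for a smooth observable. We give a short self-contained proof. It iterates a single operation, multiplication by a randomly placed Riesz product, starting from a Bernoulli measure. The resulting subshift is uniquely ergodic, so the equilibrium state is in fact the only non-atomic invariant probability of the diffeomorphism.
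\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a diffeomorphism $T$ of a compact Riemannian manifold $M$, an invariant Borel probability $\mu$, and the Birkhoff sums $S_nf:=\sum_{i=0}^{n-1}f\circ T^i$ of an observable with $\mu(f)=0$. One says that $f$ satisfies the central limit theorem (CLT) when $S_nf/\sqrt n$ converges in law to a centred Gaussian, possibly of variance zero. The system is \emph{exponentially mixing of order $r$} for H\"older observables when, for each $0<\beta\le1$, some constants $C,c>0$ satisfy
\begin{equation}
\label{eq:mixing}
\Bigl|\mu\Bigl(\prod_{j=1}^r\phi_j\circ T^{n_j}\Bigr)-\prod_{j=1}^r\mu(\phi_j)\Bigr|\le Ce^{-c\Delta}\prod_{j=1}^r\norm{\phi_j}_{\mathcal C^\beta},\quad\text{where }\Delta:=\min_{j<r}(n_{j+1}-n_j),
\end{equation}
for all $\phi_j\in\mathcal C^\beta(M)$ and all integers $0\le n_1<\dots<n_r$.

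If this holds for every $r$, then centred H\"older observables satisfy the CLT \cite{BG}. No single value of $r$ is enough, as Bassols Cornudella and Castro showed in \cite{BC}. They asked whether equilibrium states behave better, and Castro \cite{Castro} answered with the following theorem. Our purpose is to give a simpler proof of it.

\begin{maintheorem}[Castro \cite{Castro}]
\label{thm:A}
Fix a compact smooth manifold $M$ with $\dim M\ge3$, a continuous function $\varphi:M\to\R$ and an integer $R\ge2$. Then one can find a $\mathcal C^\infty$ diffeomorphism $T$ of $M$ for which $\varphi$ has exactly one equilibrium state $\mu$, and a function $f\in\mathcal C^\infty(M,\R)$ with $\mu(f)=0$, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{A:mix} for H\"older observables, $(T,\mu)$ is exponentially mixing of order $R$;
\item\label{A:nomix} for H\"older observables, $(T,\mu)$ is not exponentially mixing of order $R+1$;
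\item\label{A:clt} no subsequence of $S_nf/\sqrt n$ converges in law under $\mu$ to a Gaussian, degenerate or not.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The proof gives more. Apart from $\mu$, the only ergodic measures of our $T$ are Dirac masses at fixed points, whereas the diffeomorphism of \cite{Castro} has many ergodic measures of positive entropy. As in \cite{Castro}, $T$ is isotopic to the identity and supported in a ball, it depends on $\varphi$ only through an upper bound for $\max\varphi-\min\varphi$, and any $2R+1$ of the variables $f\circ T^i$ are independent fair signs.
\end{remark}

\subsection{The earlier proof}
The argument of \cite{Castro} takes as a black box the counterexample to the CLT of \cite[Theorem C]{BC}, which has full support in $\{-1,1\}^\Z$. It then builds an extension in which the lift of this measure has much more entropy than every other ergodic measure. This takes two families of block laws, obtained from a concentration inequality, the Hoeffding decomposition and Carath\'eodory's theorem. It also takes statistical tests to choose between the families, a theorem on uniqueness of lifts, and upper and lower bounds for relative entropy.

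We use none of these ingredients, nor the black box. Instead we build a different process whose support carries no other invariant measure, so there are no entropies to compare. Beyond textbook facts, everything we need is proved below.

\subsection{Related work and borrowed ideas}
Coupling blocks through a parity constraint at every scale, and detecting the failure of the CLT by a deficit in a high moment, are ideas of Pruss and Bradley \cite{Pruss,BP,Bradley}. From \cite{BC} we take the plan of using marker sets whose range of dependence is proportional to their spacing, and of deducing \eqref{eq:mixing} from exact independence of distant windows. Our markers come from the colouring of Holroyd and Liggett \cite{HL}. From \cite{Castro} we take the ideas of constraining word frequencies while keeping low-order marginals, of overcoming the potential with a large alphabet, and of testing order $R+1$ on a product of consecutive signs. The smooth realisation is a version in a ball of the neutral isolation of Lin and Tian \cite{LT}. Riesz products are classical \cite[Chapter V]{Zygmund}, and uniquely ergodic subshifts of positive entropy go back to Hahn and Katznelson \cite{HK}. For a result in the opposite direction to Theorem~\ref{thm:A}, concerning SRB measures, see \cite{MO}.

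\subsection{Strategy}
Suppose that a stationary process is $m$-dependent, and let $s$ be a centred function of $m$ consecutive symbols with $|s|\le1$. Evaluate $s$ on $r$ well-separated blocks, call the product $W$, and multiply the law of the process by $1-W$. The change cannot be seen from fewer than $r$ windows of length $m$. It does create a correlation of order $r$, and it forbids $s$ from being equal to $1$ on all $r$ blocks. Doing this at all points of a random marker set gives a stationary $\Lambda m$-dependent process, with $\Lambda$ independent of $m$.

We repeat the operation at the scales $m=\Lambda^k$. As long as $r>R$ at every step, the limit is exponentially mixing of order $R$, whatever functions $s$ are used. We cycle through three choices of $s$, each with one task.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=*]
\item A product of three signs, with $r=R+1$, destroys exponential mixing of order $R+1$.
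\item A truncated normalised sum, with $r=2R+2$, destroys the CLT.
\item A test of whether a word occurs more often than its median, with $r=2R+3$, forces unique ergodicity.
\end{enumerate}

\subsection{Organisation}
Section~\ref{sec:prelim} sets up the notation. The marker sets are built in Section~\ref{sec:markers}, the basic operation in Section~\ref{sec:riesz}, and the subshift $Y$ with its measure $\nu$ in Section~\ref{sec:Y}. Sections~\ref{sec:mixing}, \ref{sec:clt} and \ref{sec:entropy} draw the consequences of the choices (I), (II) and (III). Theorem~\ref{thm:A} is deduced in Section~\ref{sec:smooth}.

\section{Notation, entropy and equilibrium states}
\label{sec:prelim}

\subsection{Notation}
The integer $R\ge2$ is fixed, and so is an integer $q\ge1$, to be chosen in Section~\ref{sec:smooth}.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=*]
\item \emph{Constants.} Put $L:=2R+2\ge6$, fix a power of two $Q\ge L+2$, and put $\Lambda:=32Q^2$.
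\item \emph{Sets of integers.} Intervals of indices are subsets of $\Z$, and their length is their cardinality. The set $F^{+c}$ consists of the integers within distance $c$ of $F$. A set is \emph{$n$-separated} if its distinct points are at distance at least $n$.
\item \emph{The shift.} Let $\calA:=\{\pm1,\dots,\pm q\}$, and let $\sigma$ be the left shift of $\calA^\Z$. For a word $w$ of length $|w|$, the cylinder $[w]$ is the set of $x$ with $x_0\cdots x_{|w|-1}=w$. A function \emph{depends on} $F\subset\Z$ if it is a function of $(x_i)_{i\in F}$.
\item \emph{Signs.} We write $Z_i(x):=\operatorname{sign}x_i$, $Z_F:=\prod_{i\in F}Z_i$ and $S_N:=Z_0+\dots+Z_{N-1}$.
\item \emph{Finite dependence.} A process indexed by $\Z$, or its law, is \emph{$m$-dependent} if its restrictions to $F$ and $F'$ are independent whenever $\dist(F,F')>m$. It is enough to check this for finite sets. By induction, the restrictions to several sets at mutual distances greater than $m$ are then jointly independent. A random subset of $\Z$ is identified with its indicator process.
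\end{enumerate}

\subsection{Entropy and equilibrium states}
An \emph{equilibrium state} of $(T,\varphi)$ is an invariant probability $\rho$ which maximises $h_\rho(T)+\rho(\varphi)$. We need only that the entropy $h_\rho$ is a conjugacy invariant, is affine in $\rho$, vanishes for the identity map, and is given on $\calA^\Z$ by
\begin{equation}
\label{eq:entropy}
h_\rho(\sigma)=-\lim_{N\to\infty}\frac1N\sum_{|w|=N}\rho[w]\log\rho[w];
\end{equation}
see \cite[Chapters 4 and 8]{Walters}.

\section{The marker sets}
\label{sec:markers}

Both the next lemma and the recursion behind it are due to Holroyd and Liggett. We include the short verification.

\begin{lemma}[{\cite[Theorem 1]{HL}}]
\label{lem:HL}
There is a stationary $1$-dependent process $(c_i)_{i\in\Z}$ with values in $\{1,2,3,4\}$ such that $c_i\ne c_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
Call a word in the four colours \emph{proper} if adjacent letters differ, and let $w^i$ be $w$ with its $i$-th letter deleted. Set $P(\emptyset):=1$, $P(w):=0$ for improper $w$, and $P(w):=\frac1{2(|w|+1)}\sum_iP(w^i)$ for the other words. We claim that
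\begin{equation}
\label{eq:HL}
\sum_{a=1}^4P(vaw)=P(v)P(w)\quad\text{for all words }v,w .
\end{equation}
We use induction on $|v|+|w|$, and may assume $v$ and $w$ proper. If $E$ is the set of colours $a$ for which $vaw$ is proper, then
\[
2(|v|+|w|+2)\sum_aP(vaw)=\sum_{a\in E}\sum_iP(v^iaw)+\sum_{a\in E}\sum_jP(vaw^j)+\#E\cdot P(vw).
\]
For $v\ne\emptyset$, letting $a$ run over all colours adds exactly $P(vw)$ to the first double sum, from the term in which $a$ restores the deleted last letter of $v$. By induction that double sum is therefore $2(|v|+1)P(v)P(w)-P(vw)$. For $v=\emptyset$ it is $0=2(|v|+1)P(v)P(w)-2P(vw)$. The second double sum is symmetric. So, if $e$ of the two words $v,w$ are empty, the right side equals
\[
2(|v|+|w|+2)P(v)P(w)+(\#E-2-e)P(vw).
\]
Since $\#E=2+e$ whenever $vw$ is proper, \eqref{eq:HL} follows.

With $v$ or $w$ empty, \eqref{eq:HL} shows that $P$ gives the cylinder probabilities of a stationary process. In general it says that the parts of the process strictly to the left and strictly to the right of any site are independent. Hence the restrictions to the maximal intervals of any finite set are jointly independent, which gives $1$-dependence.
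\end{proof}

The following is a weak form of \cite[Proposition 4.2]{BC}, in that we need no relation between different scales.

\begin{lemma}
\label{lem:markers}
For every power of two $n$ there is a stationary $20n$-dependent random set $\calM_n\subset\Z$ which is $n$-separated and meets every interval of length $4n$. In particular $\frac1{4n}\le\P(0\in\calM_n)\le\frac1n$.
\end{lemma}

\begin{proof}
Take $\calM_1:=\Z$. Given $\calM_n$, colour its points in increasing order with an independent copy of $(c_i)$. As $(c_i)$ is stationary, it does not matter where the enumeration starts, and the coloured set is stationary. Conditionally on $\calM_n$, the law of its restriction to $F$ is determined by $\calM_n\cap F^{+4n}$, which tells us which points of $\calM_n\cap F$ are consecutive. Its restrictions to $F$ and $F'$ are conditionally independent if $\dist(F,F')>4n$. The coloured set is therefore $28n$-dependent.

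For $c=1,2,3,4$ in turn, keep each point of colour $c$ which is at distance at least $2n$ from all points kept in earlier rounds. Let $\calM_{2n}$ be the set of points kept. Two points of $\calM_n$ at distance less than $2n$ are consecutive, so they have different colours and are not both kept. Every integer is within $2n$ of a point of $\calM_n$, which is at distance less than $2n$ from $\calM_{2n}$. So $\calM_{2n}$ meets every interval of length $8n$. Finally, whether $i\in\calM_{2n}$ is decided by the coloured set on $[i-6n,i+6n]$, so $\calM_{2n}$ is stationary and $40n$-dependent.
\end{proof}

\section{Riesz products}
\label{sec:riesz}

In this section $m$ is a power of two, $\rho$ is an invariant $m$-dependent probability on $\calA^\Z$, and $r$ is an integer with $3\le r\le Q$. The function $s:\calA^\Z\to[-1,1]$ depends on $[0,m)$ and has $\rho(s)=0$. Put $n:=Q^2m$, so that $\Lambda m=32n$, and for $u\in\Z$ put
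\[
V_u:=\{u+jQm\ ;\ 0\le j<r\}\quad\text{and}\quad W_u:=\prod_{v\in V_u}s\circ\sigma^v .
\]
For $v\in V_u$ we call $I_v:=[v,v+m)$ a \emph{block} of $u$ and $J_v:=[v-m,v+2m)$ a \emph{zone} of $u$. The point $u$ and its $r$ zones lie in an interval of length $n$. As $u$ runs over an $n$-separated set, the points $v\in V_u$ are at least $Qm$ apart, so all the zones are at mutual distances greater than $m$. For finite $F\subset\Z$ let
\[
U(F):=\{u\in\Z\ ;\ F\text{ meets every zone of }u\}\subset F^{+n}.
\]
The second block of $u$ lies between its first and third zones, so
\begin{equation}
\label{eq:second}
I_{u+Qm}\subset[0,N)\quad\text{for every }u\in U([0,N)).
\end{equation}

\begin{lemma}
\label{lem:vanish}
Let $g$ depend on a finite set $F$, and let $E$ be a finite $n$-separated set not contained in $U(F)$. Then $\rho\bigl(g\prod_{u\in E}W_u\bigr)=0$.
\end{lemma}

\begin{proof}
Some zone $J_v$ of some $u\in E$ misses $F$. The block $I_v$ is then at distance greater than $m$ from $F$ and from all other blocks. So the centred factor $s\circ\sigma^v$ is independent of the product of the remaining factors.
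\end{proof}

Let $\calM\subset\Z$ be $n$-separated, and consider the nonnegative measures $\prod_{u\in\calM,\,|u|\le t}(1-W_u)\cdot\rho$. Expanding the product and applying Lemma~\ref{lem:vanish} with $g=1$ and $F=\emptyset$ shows that they are probabilities. For general $g$ the same expansion shows that the integral of $g$ is constant for large $t$. So these measures converge weakly as $t\to\infty$ to a probability $\rho_\calM$, and
\begin{equation}
\label{eq:riesz}
\rho_\calM(g)=\rho\Bigl(g\prod_{u\in\calM\cap U(F)}(1-W_u)\Bigr)\quad\text{if $g$ depends on the finite set }F .
\end{equation}
The \emph{$(r,s)$-modification of $\rho$ at scale $m$} is the average $\rho':=\E\,\rho_{\calM_n}$ over the random set of Lemma~\ref{lem:markers}. We write $p:=\P(0\in\calM_n)$, so that $\frac1{\Lambda m}\le p\le\frac1m$.

\begin{proposition}
\label{prop:riesz}
Let $g$ depend on a finite set $F$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
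\item\label{R:dep} The probability $\rho'$ is invariant and $\Lambda m$-dependent.
\item\label{R:few} If $F$ is covered by fewer than $r$ intervals of length $m$, then $\rho'(g)=\rho(g)$.
\item\label{R:exact} If $F$ is covered by $r$ intervals of length $m$, then $\rho'(g)=\rho(g)-p\sum_{u\in U(F)}\rho(gW_u)$.
\item\label{R:cyl} Every word $w$ satisfies $\rho'[w]\le2^{|w|/m}\rho[w]$.
\item\label{R:forbid} For $\rho'$-almost every $x$ there is $v$ with $I_v\subset[0,\Lambda m)$ and $s(\sigma^vx)\ne1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\rho_{\calM+1}(g\circ\sigma)=\rho_\calM(g)$ and $\calM_n$ is stationary, so $\rho'$ is invariant. Let $g'$ depend on a finite set $F'$ with $\dist(F,F')>32n$. Then $U(F\cup F')$ is the disjoint union of $U(F)$ and $U(F')$. The integrands in \eqref{eq:riesz} for $g$ and $g'$ depend on $F^{+n}$ and $(F')^{+n}$, which are more than $30n$ apart. Hence $\rho_\calM(gg')=\rho_\calM(g)\rho_\calM(g')$. The two factors are determined by $\calM\cap F^{+n}$ and $\calM\cap(F')^{+n}$, so they are independent for $\calM=\calM_n$. This proves \ref{R:dep}.

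An interval of length $m$ meets at most one of the zones of the points of $\calM$. So $\calM\cap U(F)$ is empty in case \ref{R:few} and has at most one point in case \ref{R:exact}. In both cases the product in \eqref{eq:riesz} equals $1-\sum_{u\in\calM\cap U(F)}W_u$, and we take expectations.

For $F=[0,|w|)$, the product in \eqref{eq:riesz} has at most $|w|/m$ factors, by \eqref{eq:second} and the disjointness of the blocks. Each factor is at most $2$, which gives \ref{R:cyl}.

Every realisation $\calM$ of $\calM_n$ contains some $u\in[0,4n)$. The factor $1-W_u$ makes the clopen set $\{W_u=1\}$ null for $\rho_\calM$, and the blocks of $u$ lie in $[0,5n)$. This gives \ref{R:forbid}.
\end{proof}

\section{Construction of \texorpdfstring{$Y$}{Y}}
\label{sec:Y}

Fix a sequence $w_3,w_6,w_9,\dots$ of nonempty words over $\calA$ in which each such word appears infinitely often. Fix also $b>0$ so large that
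\begin{equation}
\label{eq:b}
\varepsilon:=(1+3/b)^L-1\le\tfrac18\Lambda^{-2L}.
\end{equation}

\begin{definition}
\label{def:nu}
Let $m_k:=\Lambda^k$, and let $\nu_1$ be the uniform Bernoulli measure on $\calA^\Z$. For $k\ge1$ let $\nu_{k+1}$ be the $(r_k,s_k)$-modification of $\nu_k$ at scale $m_k$, with the following data.
\begin{itemize}[leftmargin=*]
\item \emph{Type I}, $k\equiv1\pmod 3$. Take $r_k:=R+1$ and $s_k:=Z_0Z_1Z_2$.
\item \emph{Type II}, $k\equiv2\pmod 3$. Take $r_k:=L$ and, with $X_k:=S_{m_k}/\sqrt{m_k}$,
\[
s_k:=\frac1{2b}\Bigl(X_k\1_{\{|X_k|\le b\}}-\nu_k\bigl(X_k\1_{\{|X_k|\le b\}}\bigr)\Bigr).
\]
\item \emph{Type III}, $k\equiv0\pmod 3$. Let $G_k(x)$ be the number of occurrences of $w_k$ in $x_0\cdots x_{m_k-1}$, let $t_k$ be a median of $G_k$ under $\nu_k$, and let $\alpha_k:=\nu_k(G_k>t_k)\le\frac12$. Take $r_k:=L+1$ and
\[
s_k:=\frac{\1_{\{G_k>t_k\}}-\alpha_k}{1-\alpha_k}.
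\]
\end{itemize}
We denote by $p_k$ the number $p$ of step $k$.
\end{definition}

The definition is legitimate. Each $\nu_k$ is invariant and $m_k$-dependent by Proposition~\ref{prop:riesz}\ref{R:dep}. Each $s_k$ depends on $[0,m_k)$, is bounded by $1$ and is centred for $\nu_k$. In type I the last point holds because $\nu_k(Z_0Z_1Z_2)=\nu_1(Z_0Z_1Z_2)$, by Proposition~\ref{prop:riesz}\ref{R:few} for the earlier steps.

Since $r_k>R$ for all $k$, Proposition~\ref{prop:riesz}\ref{R:few} also shows that $\nu_k$ converges weakly to an invariant probability $\nu$, and that for all $k'\ge k$
\begin{equation}
\label{eq:stable}
\nu(g)=\nu_{k'}(g)=\nu_k(g)\quad\text{if $g$ depends on a union of at most $R$ intervals of length }m_k .
\end{equation}
We define the subshift $Y:=\supp\nu$. The next lemma shows that the steps of types I and III leave the first $L$ moments of $S_N$ alone.

\begin{lemma}
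\label{lem:signs}
Let $1\le\#F\le L$. Then $\nu_{k+1}(Z_F)=\nu_k(Z_F)$, unless $\#F=L$ and $k$ has type II. Consequently, under $\nu$ and under each $\nu_k$, any $L-1$ of the $Z_i$ are independent fair signs.
\end{lemma}

\begin{proof}
The second statement says that $Z_F$ has mean zero for $1\le\#F<L$, so it follows from the first. We prove the first by induction on $k$, and may thus assume the second for $\nu_k$. Types II and III are covered by Proposition~\ref{prop:riesz}\ref{R:few}.

Let $k$ have type I. After expanding \eqref{eq:riesz}, it suffices to show that
\[
\nu_k\Bigl(Z_F\prod_{v\in V}Z_vZ_{v+1}Z_{v+2}\Bigr)=0
\]
for every finite $Qm_k$-separated set $V$ with $\#V\ge R+1$. List the indices which occur here in increasing order, and cut the list wherever two neighbours are more than $m_k$ apart. The expectation factorises over the pieces. Consecutive triples $\{v,v+1,v+2\}$ are more than $(L+1)m_k$ apart and have at most $L$ points of $F$ between them, so they lie in different pieces. As $\#F<3(R+1)$, some piece consists of one triple and at most two points of $F$. Its factor is $\nu_k(Z_{F'})$ for a set with $1\le\#F'\le5<L$, and this is zero.
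\end{proof}

\section{Exponential mixing of order \texorpdfstring{$R$}{R} and not of order \texorpdfstring{$R+1$}{R+1}}
\label{sec:mixing}

\begin{proposition}
\label{prop:indep}
Under $\nu$, the restrictions of $x$ to at most $R$ intervals of length at most $\ell$, at mutual distances greater than $\Lambda\ell$, are jointly independent. In particular $(\sigma,\nu)$ is mixing.
\end{proposition}

\begin{proof}
Choose $k\ge1$ with $\ell\le m_k\le\Lambda\ell$. By \eqref{eq:stable} we may replace $\nu$ by $\nu_k$, which is $m_k$-dependent.
\end{proof}

\begin{proposition}
\label{prop:nomix}
Let $s:=Z_0Z_1Z_2$. Then $\nu(s)=0$, and for every $k$ of type I,
\[
\nu\Bigl(\prod_{j=0}^Rs\circ\sigma^{jQ\Lambda^k}\Bigr)=-p_k\le-\Lambda^{-k-1}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:signs} gives $\nu(s)=0$. In the notation of step $k$ the product is $W_0$. It depends on a union $F\subset[0,m_{k+1})$ of $R+1$ triples, and $\nu_k(W_0)=0$. By \eqref{eq:stable} and Proposition~\ref{prop:riesz}\ref{R:exact},
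\[
\nu(W_0)=\nu_{k+1}(W_0)=-p_k\sum_{u\in U(F)}\nu_k(W_0W_u).
\]
If $u\in U(F)$, then the $j$-th triple meets the $j$-th zone of $u$ for every $j$, so $|u|\le2m_k$. Since $\nu_k$ is $m_k$-dependent, $\nu_k(W_0W_u)=\nu_k(s\cdot s\circ\sigma^u)^{R+1}$. By \eqref{eq:stable} and $R\ge2$, the last expectation may be computed under $\nu_1$. It is $1$ for $u=0$ and $0$ otherwise.
\end{proof}

\section{Failure of the central limit theorem}
\label{sec:clt}

\begin{proposition}
\label{prop:clt}
There is $\delta>0$ such that $\nu\bigl((S_N/\sqrt N)^L\bigr)\le(L-1)!!-\delta$ for all $N\ge\Lambda^3$. No subsequence of $S_N/\sqrt N$ converges in law under $\nu$ to a Gaussian, degenerate or not.
\end{proposition}

\begin{proof}
Fix $N\ge\Lambda^3$, and let $F$ range over the subsets of $[0,N)$ with $L$ points. In the expansion of $S_N^L$, a monomial with a repeated index has the same mean under $\nu$ and $\nu_1$, by Lemma~\ref{lem:signs}. Using that lemma again for the other monomials,
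\begin{equation}
\label{eq:moment}
\nu(S_N^L)=\nu_1(S_N^L)-L!\sum_{k\text{ of type II}}D_k,\quad\text{where }D_k:=\sum_F\bigl(\nu_k(Z_F)-\nu_{k+1}(Z_F)\bigr).
\end{equation}
By \eqref{eq:stable}, $D_k=0$ when $m_k>N$. Under $\nu_1$ a monomial has mean zero unless its indices can be matched in equal pairs, so $\nu_1(S_N^L)\le(L-1)!!\,N^{R+1}$.

\step{1}{For $k$ of type II, with $a_v:=\#(I_v\cap[0,N))/m_k\in[0,1]$ in the notation of step $k$,
\[
(2b)^LD_k\ge p_km_k^{R+1}\Bigl(\sum_{u\in U([0,N))}\ \prod_{v\in V_u}a_v-\varepsilon N\Bigr).
\]}

Write $m:=m_k$ and $H_v:=\sum_{i\in J_v\cap[0,N)}Z_i$. We have $u\in U(F)$ exactly when $F$ has one point in each of the $L$ zones of $u$, and these zones are independent under $\nu_k$. Summing Proposition~\ref{prop:riesz}\ref{R:exact} over $F$ therefore gives
\[
D_k=p_k\sum_{u\in U([0,N))}\ \prod_{v\in V_u}\nu_k(H_v\cdot s_k\circ\sigma^v).
\]
Any four signs are independent under $\nu_k$. Hence, with norms in $L^2(\nu_k)$,
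\[
\nu_k(H_v\cdot X_k\circ\sigma^v)=\sqrt m\,a_v,\qquad\norm{H_v}_2\le\sqrt{3m},\qquad\nu_k(X_k^4)\le3 .
\]
The function $X_k-2bs_k$ is $X_k\1_{\{|X_k|>b\}}$ minus its mean, so its norm is at most $\norm{X_k^2/b}_2\le\sqrt3/b$. By the Cauchy--Schwarz inequality,
\[
2b\,\nu_k(H_v\cdot s_k\circ\sigma^v)=\sqrt m\,(a_v+e_v)\quad\text{with }|e_v|\le3/b .
\]
Expanding the product gives $\prod_{v\in V_u}(a_v+e_v)\ge\prod_{v\in V_u}a_v-\varepsilon$. Since $\#U([0,N))\le N$ by \eqref{eq:second}, the claim follows.

\step{2}{The moment bound holds.}

As $p_k\le1/m_k$, the error terms of Step 1 add up to at most $\varepsilon N\sum_{m_k\le N}m_k^R\le2\varepsilon N^{R+1}$. The main terms are nonnegative, and we keep only the one for the $k$ of type II with $\Lambda^{k+1}\le N<\Lambda^{k+4}$. For this $k$ we have $p_k\ge1/N$ and $m_k^{R+1}\ge\Lambda^{-2L}N^{R+1}$. Moreover, each $u$ with $0\le u\le N-Q^2m_k$ has all its blocks in $[0,N)$ and contributes $1$ to the sum, and there are at least $N/2$ such $u$. By \eqref{eq:b},
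\[
(2b)^L\sum_{k\text{ of type II}}D_k\ge\bigl(\tfrac12\Lambda^{-2L}-2\varepsilon\bigr)N^{R+1}\ge\tfrac14\Lambda^{-2L}N^{R+1}.
\]
Now \eqref{eq:moment} gives the bound, with $\delta:=\frac14L!\,(2b\Lambda^2)^{-L}$.

\step{3}{No subsequential limit is Gaussian.}

The variables $S_N/\sqrt N$ have mean $0$, variance $1$ and bounded $L$-th moments. By uniform integrability any limit law has mean $0$ and variance $1$, and by Fatou's lemma its $L$-th moment is at most $(L-1)!!-\delta$. The standard Gaussian has $L$-th moment $(L-1)!!$.
\end{proof}

\section{Entropy and unique ergodicity}
\label{sec:entropy}

\begin{proposition}
\label{prop:ue}
We have $h_\nu(\sigma)\ge\log q$, and $\nu$ is the only invariant probability on $Y$.
\end{proposition}

\begin{proof}
Since $\sum_k1/m_k\le1$, Proposition~\ref{prop:riesz}\ref{R:cyl} gives $\nu[w]\le2^{|w|}\nu_1[w]=q^{-|w|}$ for every word $w$. The entropy bound follows from \eqref{eq:entropy}.

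For uniqueness it suffices to consider an ergodic probability $\rho$ on $Y$. Fix a word $w$, and let $k\to\infty$ along the indices of type III with $w_k=w$. By \eqref{eq:stable}, $t_k$ is also a median of $G_k$ under $\nu$. As $\nu$ is ergodic by Proposition~\ref{prop:indep}, Birkhoff's theorem gives $t_k/m_k\to\nu[w]$.

Birkhoff's theorem for $\rho$ provides $x\in Y$ such that $w$ occurs $N\rho[w]+o(N)$ times in $x_0\cdots x_{N-1}$. The event in Proposition~\ref{prop:riesz}\ref{R:forbid} for step $k$ depends on $[0,m_{k+1})$. It is thus a closed set of full $\nu$-measure, and so it contains $x$. Hence there is $v_k\ge0$ with $v_k+m_k\le\Lambda m_k$ and $G_k(\sigma^{v_k}x)\le t_k$. Subtracting the counts for $N=v_k+m_k$ and $N=v_k$, both at most $\Lambda m_k$, we get
\[
m_k\,\rho[w]+o(m_k)=G_k(\sigma^{v_k}x)\le t_k=m_k\,\nu[w]+o(m_k).
\]
So $\rho[w]\le\nu[w]$ for every $w$. Both sides sum to $1$ over the words of a given length, and therefore $\rho=\nu$.
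\end{proof}

\section{Smooth realisation}
\label{sec:smooth}

\subsection{A horseshoe with a drift}
We write down a horseshoe as a product of three flows. Following Lin and Tian \cite{LT}, we then add a drift in a further coordinate, which removes the unwanted invariant measures. Let $d\ge3$ and $\lambda:=4q+1$, and define
\[
\iota:\calA^\Z\to\R^d,\qquad\iota(x):=\Bigl(\sum_{i\ge0}x_i\lambda^{-i},\ \sum_{i\ge1}x_{-i}\lambda^{-i},\ 0,\dots,0\Bigr).
\]
Since $q\sum_{i\ge1}\lambda^{-i}=\frac14$, the point $y=\iota(x)$ has $|y_1-x_0|\le\frac14$ and $|y_2|\le\frac14$, and
\begin{equation}
\label{eq:coding}
|\iota(x)-\iota(x')|\le\lambda^{-\ell}\quad\text{if $x$ and $x'$ agree on }[-\ell,\ell].
\end{equation}

\begin{lemma}
\label{lem:smooth}
The map $\iota$ is injective. There are an open ball $\mathcal O\supset\iota(\calA^\Z)$ and a $\mathcal C^\infty$ diffeomorphism $T$ of $\R^d$, equal to the identity outside $\mathcal O$, such that $T\circ\iota=\iota\circ\sigma$ on $Y$ and every $T$-invariant probability vanishes on $\mathcal O\setminus\iota(Y)$.
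\end{lemma}

\begin{proof}
Let $\chi:\R\to\R$ be smooth and equal to $a$ within distance $\frac14$ of each $a\in\calA$. The time-one maps of the vector fields
\[
\chi(y_1)\,\partial_2,\qquad-\chi(y_2)\,\partial_1,\qquad(\log\lambda)(y_1\partial_1-y_2\partial_2),
\]
applied in this order, move the first two coordinates of $y=\iota(x)$ as follows:
\[
(y_1,y_2)\mapsto(y_1,y_2+x_0)\mapsto(y_1-x_0,y_2+x_0)\mapsto\bigl(\lambda(y_1-x_0),\lambda^{-1}(y_2+x_0)\bigr).
\]
The final point is $\iota(\sigma x)$. The trajectories involved stay in a bounded set. Multiply the three fields by a smooth function equal to $1$ on that set and compactly supported in an open ball $\mathcal O$, and let $B$ be the composition of the new time-one maps. Then $B\circ\iota=\iota\circ\sigma$, $B$ is the identity outside $\mathcal O$, and $B$ preserves the coordinate $y_d$ because $d\ge3$. The symbol $x_i$ is the integer nearest to the first coordinate of $B^i(\iota(x))$, so $\iota$ is injective.

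Let $K:=\iota(Y)$. Every closed subset of $\R^d$ is the zero set of a smooth nonnegative function \cite[Theorem 2.29]{Lee}. Let $\eta$ be such a function for $K\cup(\R^d\setminus\mathcal O)$, let $\Phi$ be the time-one map of $\eta\,\partial_d$, and put $T:=\Phi\circ B$. Then $T=B$ on $K$ and outside $\mathcal O$. The set $\mathcal O\setminus K$ is $B$-invariant, and $\Phi$ strictly increases $y_d$ on it. So $y_d\circ T-y_d>0$ on the bounded $T$-invariant set $\mathcal O\setminus K$. The integral of this function over that set is zero for every invariant probability, so the set is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
Choose $q$ with $\log q>\max\varphi-\min\varphi$. Identify an open subset of $M$ with $\R^d$, where $d=\dim M$, and extend the map $T$ of Lemma~\ref{lem:smooth} by the identity. Put $\mu:=\iota_*\nu$. The compact sets $\iota(\{Z_0=1\})$ and $\iota(\{Z_0=-1\})$ are disjoint, so there is $f\in\mathcal C^\infty(M,[-1,1])$ with $f\circ\iota=Z_0$. Then $f\circ T^i\circ\iota=Z_i$ on $Y$, and in particular $\mu(f)=0$.

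\step{1}{The measure $\mu$ is the unique equilibrium state.}

By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:ue}, every invariant probability has the form $\rho=t\mu+(1-t)\rho_0$, where $0\le t\le1$ and $\rho_0$ is carried by the set $M\setminus\mathcal O$ of fixed points. Thus
\[
h_\rho(T)+\rho(\varphi)=t\bigl(h_\mu(T)+\mu(\varphi)\bigr)+(1-t)\rho_0(\varphi).
\]
Since $h_\mu(T)+\mu(\varphi)\ge\log q+\min\varphi>\max\varphi\ge\rho_0(\varphi)$, the maximum is attained exactly when $t=1$.

\step{2}{Property \ref{A:mix} holds.}

Let $r=R$, and let $\phi_j$, $n_j$ and $\Delta$ be as in \eqref{eq:mixing}. The left side of \eqref{eq:mixing} is at most $2\prod_j\norm{\phi_j}_\infty$, so we may assume that $\ell:=\lfloor\Delta/(4\Lambda)\rfloor\ge1$. Define $g_j(x):=\phi_j(\iota(x'))$, where $x'$ agrees with $x$ on $[-\ell,\ell]$ and equals $1$ elsewhere. The chart is Lipschitz on $\mathcal O$, so \eqref{eq:coding} gives $\norm{\phi_j\circ\iota-g_j}_\infty\le C_0\lambda^{-\beta\ell}\norm{\phi_j}_{\mathcal C^\beta}$, with $C_0$ independent of $\phi_j$ and $\ell$. The intervals $[n_j-\ell,n_j+\ell]$ are at mutual distances at least $\Delta-2\ell>\Lambda(2\ell+1)$, so the functions $g_j\circ\sigma^{n_j}$ are independent by Proposition~\ref{prop:indep}. Replacing $\phi_j\circ\iota$ by $g_j$ one factor at a time in both products, we bound the left side of \eqref{eq:mixing} by $2RC_0\lambda^{-\beta\ell}\prod_j\norm{\phi_j}_{\mathcal C^\beta}$. This decays exponentially in $\Delta$.

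\step{3}{Properties \ref{A:nomix} and \ref{A:clt} hold.}

By Proposition~\ref{prop:nomix}, the smooth function $\phi:=f\cdot(f\circ T)\cdot(f\circ T^2)$ has $\mu(\phi)=0$ and
\[
\Bigl|\mu\Bigl(\prod_{j=0}^R\phi\circ T^{j\Delta}\Bigr)\Bigr|\ge\frac1{\Lambda\Delta}\quad\text{for }\Delta=Q\Lambda^k,\ k\equiv1\pmod3 .
\]
So \eqref{eq:mixing} fails for $r=R+1$ and every $\beta$, which is \ref{A:nomix}. Finally, $(S_nf)\circ\iota=S_n$ on $Y$, so \ref{A:clt} is Proposition~\ref{prop:clt}.
\end{proof}

\end{document}
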